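# Lattice-free pyramids have width at most Δ − 2: a short proof by rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Henk, Kuhlmann and Weismantel bounds the width of a lattice-free Δ-modular pyramid by the height of a Hilbert basis and the diameter of a finite abelian group. It also gives the bound Δ − 2, provided their Strong Hilbert basis conjecture holds. Kuhlmann and Xu have since refuted that conjecture. We prove the bound Δ − 2 unconditionally, using only a rounding induction and Cramer's rule. We also give a short proof of the height–diameter bound, so the whole theorem is proved from scratch in about a page. The same induction shows that the height can be deleted from that bound.

## 1. The theorem

### Pyramids

Let $A\in\mathbb Z^{m\times n}$ have rank $n$, and let the cone
$$C=C(A)=\{x\in\mathbb R^n: Ax\ge 0\}$$
be full-dimensional. For a set $J$ of row indices, $A_J$ denotes the corresponding submatrix.

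Let $v\in\mathbb R^n$ satisfy $b:=Av\in\mathbb Z^m$. Let $a\in\mathbb Z^n\setminus\{0\}$ be such that $c:=-a$ satisfies $c^Tx\ge0$ on $C$, and let $\beta>a^Tv$ be an integer. The *pyramid* with apex $v$ is
$$P=\{x\in\mathbb R^n: Ax\le b,\ a^Tx\le\beta\}.$$
Its width in direction $a$ is
$$w=\max_{x\in P}a^Tx-\min_{x\in P}a^Tx=\beta-a^Tv .$$
Let $\Delta$ be the largest absolute $n\times n$ minor of the whole constraint matrix $\binom{A}{a^T}$. We call $P$ *lattice-free* if $P\cap\mathbb Z^n=\emptyset$.

This is the setting of [4], including the unbounded pyramids mentioned there. Full dimension is implicit in [4], where it is needed for the Hilbert basis to generate the lattice. It cannot be omitted: the system $2x_1\le1$, $-2x_1\le-1$, $x_2\le0$, $-x_2\le N$ has no integer solution, but has $\Delta=2$ and $w=N$.

### Height and diameter

The following notions are not needed for the bound $\Delta-2$.

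Let $g$ be the greatest common divisor of the $n\times n$ minors of $A$. Let $B$ be a basis matrix of the lattice
$$\Lambda=\{x\in\mathbb R^n:Ax\in\mathbb Z^m\}=(A^T\mathbb Z^m)^*,$$
and put $G=\Lambda/\mathbb Z^n$. The *diameter* $d$ of $G$ is the least integer such that, for every generating set of $G$, every element is a sum of at most $d$ generators. Repetitions and the empty sum are allowed.

Put $M=AB$, which is an integer matrix. The *Hilbert basis* of $C(M)$ is the minimal generating set of the monoid $C(M)\cap\mathbb Z^n$. The *normalized generator* of an extreme ray of $C(M)$ is the longest vector $r$ on that ray such that, for some set $I$ of $n-1$ rows and some fixed sign,
$$u^Tr=\pm\det\binom{M_I}{u^T}\qquad\text{for all }u\in\mathbb R^n.$$
The *height* $H$ is the least number such that every Hilbert basis element is a nonnegative combination of normalized generators with coefficient sum at most $H$. The Strong Hilbert basis conjecture (SHC) of [4] asserts that the height of every cone is at most $1$.

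**Theorem.** *If $P$ is lattice-free, then*

**(a)** $\quad w\le\Delta-2$,

**(b)** $\quad w\le\dfrac{\Delta}{g}\,H\,d-1$,

**(c)** $\quad w\le\dfrac{\Delta}{g}\,d-1$.

### Previous results

The main theorem of Henk, Kuhlmann and Weismantel [4, Theorem 1.2] consists of (b) and the statement that SHC implies (a). I know of no proof other than theirs.

Their argument gives (a) unconditionally in special cases. These include $m\le n+1$, using a theorem of Sissokho [7], and the case where all $n\times n$ minors of $A$ lie in $\{0,\pm k,\pm2k\}$. Their general unconditional bound has order $n\Delta$.

Earlier, Gribanov and Veselov [3] had proved a dimension-free width bound for simplices. Later, Celaya, Kuhlmann, Paat and Weismantel [1] showed that every full-dimensional lattice-free polyhedron with integral data and $n\ge 2$ has width less than $\frac{4n+2}{9}\Delta-1$ in some facet direction.

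Kuhlmann and Xu [6] have now refuted SHC, so the conditional statement in [4] cannot be used to establish (a) in general. A weaker conjecture from [4] would also suffice, but it remains open according to [6].

### What is new

Section 2 proves (a) with no conjectural hypothesis. The proof uses no Hilbert bases, heights, auxiliary lattices or groups. Section 3 proves (b), which completes the proof of [4, Theorem 1.2] at full strength. Section 4 is a supplement that proves (c). To my knowledge, both (a) in this generality and (c) are new. No proof below relies on a result from the cited papers.

For square $A$, the lemma below is classical. It follows from an inequality of Gomory [2], and Gribanov and Veselov [3] prove it by rounding in Hermite normal form. The new observation is that this rounding works for any number of inequalities. One rounds along an extreme ray, and chooses the next row of the square submatrix *after* rounding, as a row that blocks the next step.

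## 2. Proof of (a)

**Lemma.** *Let $A\in\mathbb Z^{m\times n}$ have rank $n$, let $C(A)$ be full-dimensional, and let $Av\in\mathbb Z^m$. Then there are a point $y\in C(A)\cap(v+\mathbb Z^n)$ and a nonsingular $n\times n$ submatrix $A_J$ such that*
$$\sum_{j\in J}(Ay)_j\le|\det A_J|-1 .$$

*Proof.* We use induction on $n$. For $n=0$ take $J=\emptyset$; the empty determinant is $1$.

Let $n\ge1$. The cone $C(A)$ is nonzero, pointed and rational. After a unimodular change of coordinates, we may therefore assume that $e_n$ spans an extreme ray. Then $Ae_n\ge0$ and $Ae_n\ne0$, so after reordering the rows,
$$A=\begin{pmatrix}A'&0\\ *&q\end{pmatrix},\tag{1}$$
where $q$ is a nonempty column of positive integers. The matrix $A'$ has rank $n-1$ because the ray is extreme. The cone $C(A')$ is full-dimensional because it contains the projection of $C(A)$. For $v'=(v_1,\dots,v_{n-1})$, the vector $A'v'$ is part of $Av$, so it is integral. Induction applied to $A'$ and $v'$ gives $y'$ and $J'$. Put $D'=|\det A'_{J'}|$.

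Let $y=(y',t)$, where $t$ is the least number in $v_n+\mathbb Z$ for which $Ay\ge0$. It exists because $A'y'\ge0$ and $q>0$. The vector $Ay$ is integral and $y-e_n\notin C(A)$, so some row $k$ of the lower block satisfies
$$(Ay)_k\le q_k-1. \tag{2}$$
For $J=J'\cup\{k\}$ we have $|\det A_J|=D'q_k$, and
$$\sum_{j\in J}(Ay)_j\le(D'-1)+(q_k-1)\le D'q_k-1 .\qquad\blacksquare$$

If $y\in C\cap(v+\mathbb Z^n)$, then $v-y$ is an integer point satisfying $Ax\le b$. Since $P$ is lattice-free, $a^T(v-y)\ge\beta+1$. Thus
$$w+1\le c^Ty\qquad\text{for all }y\in C\cap(v+\mathbb Z^n).\tag{3}$$

If $A_J$ is a nonsingular $n\times n$ submatrix, Cramer's rule expresses $c^T$ as a combination of its rows with coefficients of absolute value at most $\Delta/|\det A_J|$. Thus
$$c^Ty\le\frac{\Delta}{|\det A_J|}\sum_{j\in J}(Ay)_j\qquad\text{for all }y\in C.\tag{4}$$

Take $y$ and $J$ from the Lemma, and put $D=|\det A_J|\le\Delta$. By (3) and (4),
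$$w+1\le\frac{\Delta}{D}(D-1)=\Delta-\frac{\Delta}{D}\le\Delta-1 .\qquad\blacksquare$$

## 3. Proof of (b)

Here we keep the idea of [4] of reaching the class of the apex by a short sum of generators.

Suppose that $S\subseteq C\cap\Lambda$ generates $G$ modulo $\mathbb Z^n$, and that $c^Ts\le\mu$ for all $s\in S$, where $\mu\ge0$. Since $v\in\Lambda$, some sum of at most $d$ members of $S$ lies in $v+\mathbb Z^n$. This sum lies in $C$, so (3) gives
$$w+1\le d\mu.\tag{5}$$

Let $S$ consist of the vectors $Bh$, with $h$ in the Hilbert basis of $C(AB)$. This set generates the monoid $C\cap\Lambda$, which meets every class of $G$ by the Lemma. Hence $S$ generates $G$.

The rows of $B^{-1}$ lie in $\Lambda^*=A^T\mathbb Z^m$, so $B^{-1}=UA$ for an integer matrix $U$. By the Cauchy–Binet formula, $\det B^{-1}$ is a nonzero multiple of $g$. Hence
$$|\det B|\le 1/g.\tag{6}$$
Every normalized generator $r$ of $C(AB)$ therefore satisfies
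$$c^TBr=\pm\det\binom{A_IB}{c^TB}=\pm\det\binom{A_I}{c^T}\det B\le\frac{\Delta}{g}.$$
By the definition of $H$, we may take $\mu=H\Delta/g$ in (5). This is (b). $\qquad\blacksquare$

Both assertions of [4, Theorem 1.2] are now proved, and the hypothesis SHC has been removed.

## 4. Supplement: proof of (c)

Inequality (5) only requires generators of a group, so a lattice basis will do in place of a Hilbert basis. The rounding step provides a suitable one.

Let $M\in\mathbb Z^{m\times n}$ have rank $n$, with $C(M)$ full-dimensional. Call $y\in C(M)\cap\mathbb Z^n$ *short* if some nonsingular $n\times n$ submatrix $M_J$ satisfies
$$\sum_{j\in J}(My)_j\le|\det M_J|.$$
The set $J$ may depend on $y$.

**Claim.** *The lattice $\mathbb Z^n$ has a basis of short vectors.*

*Proof.* The case $n=0$ is trivial. For $n\ge1$, bring $M$ to the form (1), with upper left block $M'$. By induction, $\mathbb Z^{n-1}$ has a basis of vectors that are short for $M'$.

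Let $y'$ be one of them, with row set $J'$ and $D'=|\det M'_{J'}|$. Lift it to $y=(y',t)\in C(M)$, with the integer $t$ as small as possible. As in (2), some row $k$ of the lower block has $(My)_k\le q_k-1$. For $J=J'\cup\{k\}$,
$$\sum_{j\in J}(My)_j\le D'+q_k-1\le D'q_k=|\det M_J|,$$
so $y$ is short.

The vector $e_n$ is also short. Indeed, let $J$ consist of $n-1$ independent rows of the upper block and any row $k$ of the lower block. Then $\sum_{j\in J}(Me_n)_j=q_k\le|\det M_J|$.

The $n-1$ lifted vectors and $e_n$ form a basis of $\mathbb Z^n$. $\qquad\blacksquare$

Apply the Claim to $M=AB$, and let $S$ be the image of the resulting basis under $B$. Then $S\subseteq C$ is a basis of $\Lambda$. By (6), each $s\in S$ has a nonsingular submatrix $A_J$ with
$$\sum_{j\in J}(As)_j\le|\det(A_JB)|\le\frac{|\det A_J|}{g}.$$
Now (4) gives $c^Ts\le\Delta/g$, and (5) gives (c). $\qquad\blacksquare$

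## 5. Remarks

**Sharpness.** The examples of [4] show that (a) and (c) are sharp. Take positive integers $s_1\mid s_2\mid\dots\mid s_n$ with $\sum_i(s_i-1)\ge2$, and consider the simplex
$$s_ix_i\le-1\quad(1\le i\le n),\qquad -\sum_i s_ix_i\le\Big(\sum_i s_i\Big)-1 .$$
An integer solution of the first $n$ inequalities has every $x_i\le-1$, so it violates the last one. The simplex is therefore lattice-free, with
$$\Delta=g=\prod_i s_i,\qquad w=\sum_i(s_i-1)-1.$$
The choice $(s_1,\dots,s_n)=(1,\dots,1,\Delta)$ gives equality in (a) for every $n\ge1$ and $\Delta\ge3$. Klopsch and Lev [5] proved that $\bigoplus_i\mathbb Z/s_i\mathbb Z$ has diameter $\sum_i(s_i-1)$, so all these simplices give equality in (c).

**Comparison with the original proof.** The route to $\Delta-2$ in [4] passes to the lattice $\Lambda$ and its Hilbert basis, computes $\det\Lambda$ by Smith normal form, and bounds the Hilbert basis elements through their height. It then invokes the Klopsch–Lev theorem and assumes SHC. Section 2 replaces this whole chain by one induction and Cramer's rule. Height and diameter enter the proof of (b) only through their definitions, and the Smith normal form computation is replaced by the one-line estimate (6).
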